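\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\un}{\underline}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\ophi}{\overline{\varphi}}
\newcommand{\id}{\mathrm{id}}

\newtheorem*{theo1}{Theorem 1}
\newtheorem*{theo2}{Theorem 2}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{corl}[lemm]{Corollary}

\title{Classification of separable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite abelian group is \emph{separable} if every algebraic isomorphism from an $S$-ring (Schur ring) over this group to an $S$-ring over an abelian group is induced by a combinatorial isomorphism. We determine all separable abelian groups. The answer was known for $p$-groups and for groups of orders $4p$ and $9p$. It turns out that a cyclic group is separable exactly when it is a Schur group, whereas for $C_2^2\times C_{p^k}$ and $C_2^2\times C_{pq}$ the answer depends on the residues of the primes modulo~$3$. As a consequence, the Weisfeiler--Leman algorithm tests isomorphism between a Cayley graph over any of the listed groups and a Cayley graph over an arbitrary abelian group.
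\end{abstract}

\maketitle

An \emph{$S$-ring} over a finite group $G$ is a subring of $\Z G$ spanned by the sums of the classes of a suitable partition of $G$; these classes are its \emph{basic sets}. An \emph{algebraic isomorphism} of $S$-rings is a bijection between their basic sets that preserves the structure constants. It may or may not come from a \emph{combinatorial isomorphism}, that is, from a bijection of the groups that carries the Cayley graph of each basic set to the Cayley graph of its image. Following Ryabov \cite{R1}, we call an abelian group $G$ \emph{separable} if every algebraic isomorphism from an $S$-ring over $G$ to an $S$-ring over an abelian group arises in this way.

We write $C_n$ and $E_n$ for the cyclic and the elementary abelian group of order $n$. Evdokimov and Ponomarenko found nonseparable $S$-rings over cyclic groups \cite{EP1} and proved that $S$-rings over cyclic $p$-groups are separable within the class of cyclic groups \cite{EP3}. The main theorem of \cite{R1} says that $C_p\times C_{p^k}$ is separable for $p\in\{2,3\}$. Ryabov later classified the separable abelian $p$-groups \cite{R2} and proved that abelian groups of orders $4p$ and $9p$ are separable \cite{R3,R4}. In \cite{R5} he gave a list of candidates, consisting mainly of five families of cyclic groups and eight families of noncyclic groups, and left open which of them are separable. We solve the problem completely.

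\begin{theo1}
A finite abelian group is separable if and only if it is isomorphic to a subgroup of one of the following groups, where $p,q,r$ are distinct odd primes and $k\geq 1$:
\begin{enumerate}
\item $C_{2pq^k}$, $C_{2pqr}$, $C_{4q^k}$, $C_{4pq}$, $C_{2^kp}$;
\item $C_2\times C_{2^k}$, $C_2\times C_4\times C_p$, $E_8\times C_p$;
\item $E_4\times C_9$, $E_4\times C_{q^k}$ with $q\equiv 2\pmod 3$, $E_4\times C_{pq}$ with $q\not\equiv 1\pmod 3$;
\item $C_6\times C_{3^k}$, $E_9\times C_{2p}$, $E_9\times C_4$, $E_9\times E_4$.
\end{enumerate}
\end{theo1}

Comparison with \cite{EKP1} shows that a cyclic group is separable if and only if it is a Schur group. The classification of abelian Schur groups was recently completed in \cite{R6,R7}, and for noncyclic groups the two lists differ. For example, $E_4\times C_{27}$, $E_4\times C_{49}$ and $E_4\times C_{91}$ are Schur groups \cite{R6} and are among the candidates of \cite{R5}, but they are not separable.

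The last group in Theorem~1 calls for a comment. It is stated in \cite{R1} and \cite[Lemma~2.2]{R5} that $H\times H$ is nonseparable whenever $|H|\geq 4$. Theorem~1 shows that $H=C_6$ is an exception. The standard construction behind that statement compares the Latin squares of two nonisomorphic groups of the same order, and the second group of order~$6$ is nonabelian. The case of $p$-groups is not affected.

The proof of Theorem~1 does not enumerate $S$-rings. In Sections~3--5 we study an arbitrary abelian group $H\times P$ with a cyclic Sylow subgroup $P$, and construct combinatorial isomorphisms from bijections on $H$ and on $P$. For $P$ of prime order, the structural statements of Section~3 go back to \cite{EKP2,MS}. The removal of singular sections and the use of compatible multipliers on sections are adapted from the theory of circulant $S$-rings \cite{EP2,EP3}. The group $C_6\times C_6$ has no nontrivial cyclic Sylow subgroup and is treated in Section~6. The nonseparable $S$-rings of Section~7 are twisted generalized wreath products, an idea taken from \cite{EP1,EKP2,R5}.

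As in \cite{R1}, separability has an algorithmic consequence (Section~9).

\begin{theo2}
Let $G$ be a group from Theorem~$1$. The Weisfeiler--Leman algorithm decides in time $|G|^{O(1)}$ whether a Cayley graph over $G$ is isomorphic to a Cayley graph over an arbitrary abelian group, both groups being given explicitly.
\end{theo2}

\section{$S$-rings: basic facts and constructions}

All groups below are finite and abelian. For $X\subseteq G$ put $\un{X}=\sum_{x\in X}x$, $X^\#=X\setminus\{e\}$, $X^{(m)}=\{x^m:x\in X\}$ and $\rad(X)=\{g:gX=X\}$. We say that $X$ is \emph{$L$-invariant} if $L\leq\rad(X)$. The unproved facts in this section and the next are standard; see \cite{R1,EP2} and \cite[Sections~2--4]{R6}.

A subring $\cA\subseteq\Z G$ is an \emph{$S$-ring} if it is spanned by the elements $\un{X}$, where $X$ runs over a partition of $G$ that contains $\{e\}$ and is stable under inversion. The number of these basic sets is the \emph{rank} $\rk(\cA)$. Their unions are \emph{$\cA$-sets}. If $X$ is an $\cA$-set, then $\langle X\rangle$ and $\rad(X)$ are $\cA$-subgroups. Products and intersections of $\cA$-subgroups are $\cA$-subgroups. If $L\leq U$ are $\cA$-subgroups, then the images of the basic sets contained in $U$ define an $S$-ring $\cA_{U/L}$ over the \emph{$\cA$-section} $U/L$. For a basic set $X$ and an $\cA$-subgroup $L$,
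\begin{equation}\label{const}
|X\cap xL|\ \text{ does not depend on }x\in X.
\end{equation}
A translate of a basic set by a one-element basic set is basic. If $G=G_1\times G_2$ with $\cA$-subgroups $G_1,G_2$, then the projections of a basic set are basic, and $\cA=\cA_{G_1}\otimes\cA_{G_2}$ whenever $\cA_{G_2}=\Z G_2$. The $S$-ring whose basic sets are the orbits of $K\leq\aut(G)$ is denoted by $\cyc(K,G)$ and called \emph{cyclotomic}.

An integer $m$ coprime to $|G|$, acting by $x\mapsto x^m$, is called a \emph{multiplier}.

\begin{lemm}[{Schur; \cite[Theorem~23.9]{Wi}}]\label{schur}
Multipliers permute the basic sets. If $p$ is a prime, $\Omega=\{g:g^p=e\}$ and $X$ is an $\cA$-set, then so is
$X^{[p]}=\{x^p:\ x\in X,\ |X\cap x\Omega|\not\equiv 0 \pmod p\}$.
\end{lemm}

\begin{lemm}\label{classical}
$(1)$ \textup{(Wielandt; \cite[Theorem~25.4]{Wi})} If $G$ has composite order, a nontrivial cyclic Sylow subgroup and no proper nontrivial $\cA$-subgroup, then $\rk(\cA)=2$.

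$(2)$ \textup{(Leung--Man \cite{LM}; see \cite[Theorems~4.1 and~4.2]{EP2})} If $G$ is a cyclic $p$-group and a basic set containing a generator has trivial radical, then $\cA$ is cyclotomic or $G$ has composite order and $\rk(\cA)=2$.
\end{lemm}

We call $\cA$ the \emph{$U/L$-wreath product} if every basic set outside $U$ is $L$-invariant; it is \emph{proper} if $L\neq e$ and $U\neq G$. Any $S$-rings $\cA_1$ over $U$ and $\cA_2$ over $G/L$ that induce the same $S$-ring on $U/L$ determine a unique $U/L$-wreath product $\cA_1\wr_{U/L}\cA_2$.

We regard elements of $\C\cA=\C\otimes\cA$ also as functions on $G$. The Fourier transform interchanges the group product and the pointwise product, up to scalars. It maps $\C\cA$ onto $\C\widehat{\cA}$, where $\widehat{\cA}$ is the \emph{dual} $S$-ring over the character group $\widehat G$. The $\widehat{\cA}$-subgroups are the annihilators of the $\cA$-subgroups. Duality preserves tensor products and turns $U/L$-wreath products into $L^\perp/U^\perp$-wreath products.

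\section{Isomorphisms}

Throughout the paper, $\varphi:\cA\to\cA'$ is an algebraic isomorphism of $S$-rings over $G$ and $G'$. It preserves both products, the sizes of $\cA$-sets, inversion, and the operations $\langle\cdot\rangle$ and $\rad$. The image of an $\cA$-section $S$ is denoted by $S'$, and $\varphi_S:\cA_S\to\cA'_{S'}$ is the induced map. The canonical isomorphisms $U/(U\cap L)\cong UL/L$ between $\cA$-sections respect the $S$-rings and $\varphi$, and we use them as identifications. Since $\un{X}^p\equiv\sum_{x\in X}x^p\pmod p$ for every prime $p$,
\begin{equation}\label{commute}
\varphi\ \text{ commutes with all multipliers and with the operations }X\mapsto X^{[p]}.
\end{equation}
The Fourier transform turns $\varphi$ into an algebraic isomorphism of the dual $S$-rings. One of the two is induced by a group isomorphism if and only if the other is.

An \emph{extension} of $\varphi$ is an algebraic isomorphism between $S$-rings over $G$ and $G'$ that contain $\cA$ and $\cA'$, whose restriction to $\cA$ is $\varphi$. Algebraic isomorphisms of $\cA_1$ and $\cA_2$ that agree on $U/L$ combine into an algebraic isomorphism of $\cA_1\wr_{U/L}\cA_2$. Indeed, a product with an $L$-invariant factor can be computed modulo $L$.

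A bijection $F:G\to G'$ \emph{induces} $\varphi$ if $xy^{-1}\in X$ implies $F(x)F(y)^{-1}\in X^\varphi$ for each basic set $X$. Composing with a translation, we may assume $F(e)=e$. More generally, let $\psi$ be an algebraic isomorphism between $S$-rings over sections $U/L$ and $U'/L'$. We say that $F$ \emph{induces $\psi$ on $U/L$} if $xy^{-1}L\in Y$ implies $F(x)F(y)^{-1}L'\in Y^\psi$ for each basic set $Y$. For $\psi=\varphi_{U/L}$ we simply say that $F$ induces $\varphi$ on $U/L$. Clearly,
\begin{equation}\label{local}
\begin{gathered}
F\text{ induces }\varphi\text{ if every basic set }X\text{ satisfies }X\subseteq U\text{ and }L\leq\rad(X)\\
\text{for some $\cA$-section }U/L\text{ on which }F\text{ induces }\varphi.
\end{gathered}
\end{equation}

A subgroup of a separable group is separable: take wreath products with $S$-rings of rank~$2$. We also use the following classification.

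\begin{lemm}[{\cite[Theorem~1.3]{R2}}]\label{pgroups}
An abelian $p$-group is separable if and only if it is cyclic or isomorphic to $C_2\times C_{2^k}$, $C_3\times C_{3^k}$, $E_8$ or $E_{27}$.
\end{lemm}

\section{$S$-rings over groups with a cyclic Sylow subgroup}

Let $G=H\times P$, where $P$ is cyclic of order $p^k>1$ and $p\nmid|H|$. Let $P_i\leq P$ be the subgroup of order $p^i$. An element or a subgroup of $G$ has \emph{level} $i$ if the $p$-part of its order is $p^i$. A nonempty set is \emph{pure of level $i$} if all its elements have level $i$. Let $U_i$ be the largest $\cA$-subgroup of level at most $i$, let $L_i$ be the smallest $\cA$-subgroup of level at least $i$, and put
$$H_i=U_i\cap H,\qquad N_i=L_i\cap H.$$
The group $M=\aut(P)=(\Z/p^k)^*$ acts on $G$ by multipliers that are trivial on $H$. So a basic set containing $x$ and $x^m$, where $m\in M$, is fixed by $m$. An element $x$ of a basic set $X$ is called \emph{exposed} if $xP_1\not\subseteq X$.

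\begin{lemm}\label{descent}
Let a basic set $X$ have an exposed element of level $i\geq 2$.
\begin{enumerate}
\item The exposed elements of $X$ are precisely its elements of level $i$, no two of them lie in the same $P_1$-coset, and $X$ has no elements of smaller level.
\item The $\cA$-set $X^{[p]}$ is pure of level $i-1$. It is not $P_1$-invariant, except possibly when $p=2$ and $i=3$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $x$ be the given element and $K$ the stabilizer of $X$ in $M$. Then $K$ contains every $m\equiv1\pmod{p^i}$. For $l\geq2$, the multiplier $1+p^{l-1}$ fixes the elements of level less than $l$, and its orbits on the elements of level $l$ are the $P_1$-cosets. Hence $K$ contains no $m$ with $m\equiv1\pmod{p^{i-1}}$ and $m\not\equiv1\pmod{p^i}$. This gives (1) and the first part of (2).

A pure set of level $1$ is not $P_1$-invariant. If $i\geq3$ and $X^{[p]}$ is $P_1$-invariant, then $xt\in X$ for some $t$ of order $p^2$. So $K$ contains an $m$ with $m\equiv1\pmod{p^{i-2}}$ and $m\not\equiv1\pmod{p^{i-1}}$. Unless $p=2$ and $i=3$, the element $m^p\in K$ is of the excluded kind.
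\end{proof}

\begin{lemm}\label{support}
\begin{enumerate}
\item Every exposed element lies in $U_0\times P$.
\item The elements of level $k$ in an $\cA$-set form an $N_k$-invariant set.
\item $\cA$ is the $U_0/(U_0\cap L_1)$-wreath product.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $X$ be a basic set and $Z$ the set of $H$-components of its exposed elements. If these elements have level at most $1$, then $Z^{(p)}=X^{[p]}$ is an $\cA$-set contained in $H$, and so $Z\subseteq U_0$.

Suppose that they have level $i\geq2$, and let $K$ be the stabilizer of $X$ in $M$. Choose a character $\chi$ of $M/K$ whose order $n$ is a power of $p$ and such that $\chi(1+p^{i-1})\neq1$. Put
$$\xi=\sum_{m\in M/K}\chi(m)\un{X^{(m)}}\in\C\cA,\qquad \varepsilon=e-\un{P_1}/p.$$
For $h\in Z$, the elements of level $i$ in $X\cap hP$ form one $K$-orbit. By Lemma~\ref{descent}(1) it follows that $\xi\varepsilon=\zeta u$. Here $\zeta=\sum_{h\in Z}\zeta_hh$ with $\zeta_h^n=1$, and $u=\sum\chi(m)a^m$, where $a^m$ runs over the generators of $P_i$. We have $u\varepsilon=u$.

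The element $u^n$ is nonzero, $M$-invariant and annihilated by $\un{P_1}$. The $M$-invariant elements of $\C P$ are spanned by the $\un{P_j}$, so $u^n=c\varepsilon$ with $c\neq0$. Thus $\xi^n\varepsilon=c\zeta^n\varepsilon$. Moreover, $\zeta^n\equiv\sum_{h\in Z}h^n\pmod p$. Therefore $\xi^n$ is not constant on $h^nP_1$ for any $h\in Z$, and this coset contains an exposed element of some basic set. By Lemma~\ref{descent}(1) and the first case, $h^n\in U_0$. Hence $h\in U_0$.

(2) Statement (1) says that $\xi\varepsilon$ is supported on $U_0\times P$ for every $\xi\in\C\cA$. Apply this to $\widehat{\cA}$. Under the Fourier transform, multiplication by $\varepsilon$ becomes restriction to the elements of level $k$, and the group $U_0\times P$ of $\widehat{\cA}$ is $N_k^\perp$.

(3) Let $X\not\subseteq U_0$ be a basic set. By (2) applied to $\langle X\rangle$, the set $X$ contains a coset of $N_1\geq U_0\cap L_1$. Now use \eqref{const}.
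\end{proof}

\begin{lemm}\label{singular}
Suppose that $T=L_1$ is a minimal $\cA$-subgroup and $|T|\neq p$. Then $\rk(\cA_T)=2$, $\cA$ is the $U_0T/T$-wreath product, and $\cA_{U_0T}=\cA_{U_0}\otimes\cA_T$.
\end{lemm}

\begin{proof}
We have $U_0\cap T=e$, and $\rk(\cA_T)=2$ by Lemma~\ref{classical}(1). No $\cA$-set is pure of level~$1$. Indeed, such a set would lie in $U_0\times P_1$ by Lemma~\ref{support}(1), which would give $T\leq U_0\times P_1$ and $|T|=p$.

Suppose that a basic set $X$ has an exposed element $x$ of level $i\geq2$, and take $i$ minimal. By Lemma~\ref{descent}(2), we have $p=2$ and $i=3$, and $X^{[2]}$ is $P_1$-invariant, hence $T$-invariant. Since $X^{[2]}$ is pure of level $2$, we get $T=T_1\times P_1$ with $T_1\leq H$. For $t\in T_1$ we have $(xt)^2\in X^{[2]}$, so $X$ meets $xtP_1$ in exactly one point. Thus $|X\cap xT|=|T_1|$ is odd. The elements of $X$ of level greater than $3$ form a $P_1$-invariant set, so by \eqref{const} there are none. Therefore $X\cap Xt=\varnothing$ for $t\in P_1^\#$, and hence for all $t$ in the basic set $T^\#$. This gives $|T_1|=1$, a contradiction.

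So all exposed elements lie in $U_0\times P_1$. A basic set outside $U_0T$ is therefore $P_1$-invariant, and hence $T$-invariant.

Finally, suppose that $Z\times T^\#$ is not basic for some basic set $Z\subseteq U_0$. Then it contains a basic set $X$ with $\lambda=|X\cap zT|\leq(|T|-1)/2$ for all $z\in Z$. The set $X\cap z(T\setminus P_1)$ is $P_1$-invariant, so $\nu=|X\cap zP_1|$ is the remainder of $\lambda$ modulo $p$. The number $|X\cap Xt|$ is the same for all $t\in T^\#$, and so it equals $|Z|\lambda(\lambda-1)/(|T|-1)<|Z|\lambda/2$. For $t\in P_1^\#$ it is at least $|Z|(\lambda-\nu)$. Hence $\lambda-\nu<\nu<p$, that is, $\lambda=\nu$. Then $X$ is pure of level $1$, a contradiction.
\end{proof}

\begin{lemm}\label{trivrad}
Let $X$ be a basic set such that $\rad(X)=e$ and $\langle X\rangle$ has level $l\geq1$. Then $L_1$ is a minimal $\cA$-subgroup. If $|L_1|=p$, then $X$ is pure of level $l$, $X\subseteq U_0\times P_l$, and $P_1,\dots,P_l$ are $\cA$-subgroups.
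\end{lemm}

\begin{proof}
Lemma~\ref{support}(3) gives $U_0\cap L_1=e$, so $L_1$ is minimal. Let $L_1=P_1$. By \eqref{const}, every element of $X$ is exposed. Thus $X\subseteq U_0\times P_l$. As $X\cap U_0=\varnothing$, Lemma~\ref{descent}(1) shows that $X$ is pure. Lemma~\ref{support}(2) for $\langle X\rangle$ now gives $N_l=e$. Repeated use of Lemma~\ref{descent}(2) produces pure $\cA$-sets of all levels $j$ with $2\leq j\leq l$. So $L_j$ has level $j$, and $L_j=P_j$ because $N_j\leq N_l$.
\end{proof}

We call $\cA$ \emph{$p$-dense} if $L_i$ has level $i$ and $N_i\leq H_{i-1}$ for $i=1,\dots,k$. Equivalently, all the sections $L_i/(L_i\cap U_{i-1})$ have order $p$. For $k=1$ this means that there is an $\cA$-section of order $p$; all such sections are then identified with $P$.

\begin{lemm}\label{dense}
The algebraic isomorphism $\varphi$ has an extension to a $p$-dense $S$-ring. If $k=1$ and $\cA$ is not $p$-dense, this $S$-ring can be chosen to have rank $2$ on its sections of order~$p$.
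\end{lemm}

\begin{proof}
Let $j$ be minimal such that the condition fails for $i=j+1$. Then $L_j$ has level $j$. Put $U=U_j$, $L^+=L_{j+1}$, $L=U\cap L^+$ and $T=L^+/L$, so that $|T|\neq p$.

Let $X\not\subseteq U$ be a basic set. Suppose that $R=\rad(X)$ has level $j_0<j$, and apply Lemma~\ref{trivrad} to $G/R$. If $L_{j_0+1}R/R$ does not have order $p$, then $X\subseteq U_{j_0}L_{j_0+1}\leq U$ by Lemma~\ref{singular}. If it has order $p$, then $P_jR$ and $P_{j+1}R$ are $\cA$-subgroups, which forces $|T|=p$. Both conclusions are false, so $L_j\leq\rad(X)$.

Lemma~\ref{support}(3) for $G/L_j$ now shows that $\cA$ is the $U/L$-wreath product. By Lemma~\ref{singular} for $G/L$, we have $\rk(\cA_T)=2$ and
$$\cA=\cA_U\wr_{U/L}\bigl((\cA_{U/L}\otimes\cA_T)\wr_{UL^+/L^+}\cA_{G/L^+}\bigr).$$
The $S$-ring $\cA'$ has the corresponding decomposition. Choose subgroups $T_0<T$ and $T_0'<T'$ of order $p$. Replace $\cA_T$ by the $S$-ring with basic sets $\{e\}$, $T_0^\#$, $T\setminus T_0$, and do the same for $T'$. This gives an extension of $\varphi$ of larger rank. Repeat as long as necessary; for $k=1$ one step suffices.
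\end{proof}

If $\cA$ is $p$-dense, then $L_i'\leq U_i'$ have a common Sylow $p$-subgroup $P_i'$ of order $p^i$. We write $G'=H'\times P'$, $U_i'=H_i'\times P_i'$ and $L_i'=N_i'\times P_i'$. The group $P'$ need not be cyclic.

\begin{lemm}\label{shape}
Let $\cA$ be $p$-dense, let $X$ be a basic set, and let $i$ and $j$ be the levels of $\langle X\rangle$ and $\rad(X)$. If $j=i$, then $X\subseteq U_i$ and $L_i\leq\rad(X)$. If $j<i$, then $X$ is pure of level $i$,
$$X\subseteq H_j\times P_i,\qquad N_i\times P_j\leq\rad(X),\qquad N_i\leq H_j,$$
and $P_i'/P_j'$ is cyclic.
\end{lemm}

\begin{proof}
The first case is clear. Let $j<i$ and $R=\rad(X)$. By Lemma~\ref{trivrad}, the subgroup $L_{j+1}R/R$ is a minimal $\cA_{G/R}$-subgroup. It has order $p$ by $p$-density. So $X$ is pure, $X\subseteq H_j\times P_i$, and $P_iR$ is an $\cA$-subgroup. Hence $N_i\leq R\leq U_j$.

If $i-j\geq2$, take a multiplier that is trivial on $H$ and congruent to $1+p^{i-j-1}$ modulo $p^k$. It moves the image of $X$ in $\langle X\rangle/R$. By \eqref{commute} it acts nontrivially on $\langle X\rangle'/R'$, so $P_i'/P_j'$ has exponent $p^{i-j}$.
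\end{proof}

\section{$S$-rings over direct products and cyclic $p$-groups}

In the first two lemmas, $G=S\times Q$, where $S$ and $Q$ are $\cA$-subgroups. For $X\subseteq G$ and $t\in Q$ put $X_t=\{s\in S:st\in X\}$.

\begin{lemm}\label{slice}
Suppose that either \textup{(a)} $|Q|$ is a prime not dividing $|S|$, or \textup{(b)} $|Q|=3$, or $|Q|=4$ and $\rk(\cA_Q)\geq3$. Let $g:Q\to Q'$ be a group isomorphism inducing $\varphi_Q$. Then $\varphi_S$ has an extension $\psi:\cB\to\cB'$ with the following properties.
\begin{enumerate}
\item If $f:S\to S'$ induces $\psi$, then $f\times g$ induces $\varphi$.
\item Each basic set of $\cA_S$ is a union of basic sets of $\cB$ of equal size, whose number divides $|Q|-1$ in case \textup{(a)} and is at most $2$ in case \textup{(b)}.
\item Let $|S|\leq3$, or $|S|=4$ and $\rk(\cA_S)\geq3$. Then for every $f$ inducing $\varphi_S$ there is a group isomorphism $g_1:Q\to Q'$ such that $f\times g_1$ induces $\varphi$.
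\end{enumerate}
\end{lemm}

\begin{proof}
If $\cA_Q=\Z Q$, then $\cA$ is a tensor product and we take $\psi=\varphi_S$. Otherwise let $a$ lie in a basic set $O\subseteq Q$ with $|O|>1$. The nonempty sets $X_a$, where $X$ is basic, partition $S$. Let $\cB$ be their span, define $\cB'$ in the same way from $g(a)$, and put $\psi(X_a)=(X^\varphi)_{g(a)}$. This is a bijection between the two partitions, and it extends $\varphi_S$.

(a) The group $M=\aut(Q)$ acts by multipliers. For a basic set $Z\subseteq S$, the basic sets in $Z\times O$ are conjugate under $M$, which gives (2). By \eqref{commute},
\begin{equation}\label{slices}
X_t\ \text{ is a $\cB$-set and }\ \psi(X_t)=(X^\varphi)_{g(t)}\ \text{ for all }t\in Q.
\end{equation}
For a character $\chi$ of $M$ put $u_\chi=\sum_{m\in M}\chi(m)a^m$ and $\cM_\chi=\{\xi\in\C S:\xi u_\chi\in\C\cA\}$. The part of $\C\cA$ supported on $S\times Q^\#$ is the sum of its $M$-eigenspaces $\cM_\chi u_\chi$. Hence $\C\cB=\sum_\chi\cM_\chi$, and $\varphi(\xi u_\chi)=\psi(\xi)g(u_\chi)$ for $\xi\in\cM_\chi$. The restriction of $u_\chi u_\eta$ to $Q^\#$ is $Ju_{\chi\eta}$, where $J=\sum_{m\neq0,1}\chi(m)\eta(1-m)$ is a Jacobi sum. It is nonzero because $|Q|>2$. So for $\xi\in\cM_\chi$ and $\zeta\in\cM_\eta$ we obtain $\xi\zeta\in\cM_{\chi\eta}$ and $\psi(\xi\zeta)=\psi(\xi)\psi(\zeta)$.

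(b) Here $O=\{a,b\}$, and the other basic sets in $Q$ are singletons. For a basic set $Z\subseteq S$, either $Z\times O$ is basic, or it splits into two basic sets $Z_1a\cup Z_2b$ and $Z_2a\cup Z_1b$ with $|Z_1|=|Z_2|$. This gives (2) and \eqref{slices}. Put $\delta=a-b$ and $\cM=\{\xi\in\C S:\xi\delta\in\C\cA\}$. Then $\C\cB=\C\cA_S\oplus\cM$, the space $\cM$ is an $\cA_S$-module, and $\varphi(\xi\delta)=\psi(\xi)g(\delta)$ for $\xi\in\cM$. If $\xi,\zeta\in\cM$, then the restriction of $\xi\zeta\delta^2$ to $S$ is $\pm2\xi\zeta$, with the same sign for $\delta$ and $g(\delta)$. So $\xi\zeta\in\C\cA_S$, and $\psi$ is again multiplicative.

In both cases $(X_a)^{-1}=(X^{-1})_{a^{-1}}$ is a class of the partition, and the same arguments apply to $\cB'$. Thus $\psi$ is an algebraic isomorphism of $S$-rings, and (1) follows from \eqref{slices}.

For (3) we may assume $\cB\neq\cA_S$. Then $\cA_S$ has a unique basic set $\{z_1,z_2\}$ that is not a singleton, $\cB=\Z S$, and $\psi$ is a group isomorphism. Let $X_a=\{z_1\}$ and $X_t=\{z_2\}$, where $t\in O$. The automorphism of $Q$ that takes $a$ to $t$ and fixes all basic sets of $\cA_Q$ gives a second choice of $g$. For this choice the images of $z_1$ and $z_2$ under $\psi$ are interchanged. The translates of the two resulting isomorphisms are $2|S|$ bijections inducing $\varphi_S$. There are no others, since the automorphism group of $\cA_S$ is dihedral of order $2|S|$.
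\end{proof}

\begin{lemm}\label{four}
Let $|Q|=4$, let $|S|$ be odd, and let $\cA\neq\cA_S\otimes\cA_Q$.
\begin{enumerate}
\item If $\rk(\cA_Q)=3$, then $\varphi_Q$ is induced by a group isomorphism.
\item If $\rk(\cA_Q)=2$ and $S$ is a cyclic $p$-group all of whose subgroups are $\cA$-subgroups, then $Q\cong E_4$ and $3$ divides $|\aut(S)|$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $m$ be the multiplier that inverts $Q$ and is trivial on $S$. In case (1), $m$ moves some basic set if and only if $Q$ is cyclic. So $Q'\cong Q$ by \eqref{commute}, and the claim follows.

In case (2), the basic sets in $Z\times Q^\#$, where $Z\subseteq S$ is basic, are conjugate under $\aut(S)$. Their number divides both $3$ and $|\aut(S)|$, and it equals $3$ for some $Z$. Then each of them meets $zQ$ in one point for every $z\in Z$. If $Q$ were cyclic, each would contain an element fixed by $m$ and would therefore be fixed by $m$, which is impossible.
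\end{proof}

Let now $\cA$ be an $S$-ring over a cyclic $p$-group $Q$ all of whose subgroups are $\cA$-subgroups. We call $\varphi$ \emph{rigid} if $Q'$ is cyclic, and either $|Q|=4$ or the basic sets containing generators have trivial radical.

\begin{lemm}\label{rigid}
Let $\varphi$ be rigid. Then $\varphi$ is induced by a group isomorphism, and every extension of $\varphi$ is rigid. For each section $J$ of $Q$, the map $\varphi_J$ is rigid, and every group isomorphism $J\to J'$ inducing $\varphi_J$ comes from a group isomorphism $Q\to Q'$ inducing $\varphi$.
\end{lemm}

\begin{proof}
By Lemma~\ref{classical}(2), $\cA=\cyc(K,Q)$; this is also clear for $|Q|=4$. If $p$ is odd, then $|K|$ divides $p-1$. If $p=2$, then $K$ is trivial or is generated by $-1$, or by $-1+|Q|/2$ with $|Q|\geq8$. It follows that extensions of $\varphi$ and the maps $\varphi_J$ are rigid.

Let $X$ be the basic set of a generator $a$, and choose a group isomorphism $g$ with $g(a)\in X^\varphi$. By \eqref{commute} and comparison of sizes, $g(X)=X^\varphi$. The sets $X,X^{[p]},(X^{[p]})^{[p]},\dots$ include a $K$-orbit of elements of each order greater than $2$. So \eqref{commute} shows that $g$ induces $\varphi$.

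Two group isomorphisms inducing $\varphi_J$ differ by an automorphism of $J$ that fixes the $K$-orbit of a generator. Such an automorphism comes from $K$, which proves the last assertion.
\end{proof}

\section{Reduction to a Hall subgroup}

We return to the notation of Section~3. By Lemma~\ref{dense}, in constructing a bijection that induces $\varphi$ we may assume that $\cA$ is $p$-dense.

Identify $U_i/L_i$ with $H_i/N_i$. The $S$-rings $\cA_{U_{i-1}/L_{i-1}}$ and $\cA_{U_i/L_i}$ induce the same $S$-ring on $H_{i-1}/N_i$. So we can define $S$-rings over the groups $H_i$ by
$$\oA_0=\cA_{U_0},\qquad \oA_i=\oA_{i-1}\wr_{H_{i-1}/N_i}\cA_{U_i/L_i}.$$
Put $\oA=\oA_k$, and define $\oA'$ over $H'$ in the same way. The maps $\varphi_{U_i/L_i}$ combine into an algebraic isomorphism $\ophi:\oA\to\oA'$.

An interval $I=(j,i]$ of levels, where $0\leq j<i\leq k$, is \emph{admissible} if $N_i\leq H_j$. In this case
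$$\Sigma_I=U_jL_i/(U_j\cap L_i)=S_I\times Q_I,\qquad S_I=H_j/N_i,\quad Q_I=P_i/P_j,$$
and both factors are $\cA$-sections. The $S$-rings $\cA$ and $\oA$ coincide on $S_I$, and so do $\varphi$ and $\ophi$. Subintervals of admissible intervals are admissible. We call $I$ \emph{active} if it comes from a basic set as in the second case of Lemma~\ref{shape}. By that lemma and \eqref{local},
\begin{equation}\label{criterion}
F\text{ induces }\varphi\text{ if it induces }\varphi\text{ on all }U_i/L_i\text{ and on }\Sigma_I\text{ for all active }I.
\end{equation}
The condition on the sections $U_i/L_i$ holds for $F=f\times g$ whenever $f$ induces $\ophi$ and $g$ maps $P_i$-cosets to $P_i'$-cosets for all $i$.

\begin{prop}\label{smallP}
Let $|P|$ be a prime or $P\cong C_4$. There are an $\oA$-section $S$, an extension $\psi:\cB\to\cB'$ of $\ophi_S$ and a bijection $g:P\to P'$ with the following properties.
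\begin{enumerate}
\item If $f$ induces $\ophi$ and induces $\psi$ on $S$, then $f\times g$ induces $\varphi$.
\item Each basic set of $\oA_S$ is a union of basic sets of $\cB$ of equal size, whose number divides $|\aut(P)|$.
\item Suppose that $\cB=\oA_S$, or $|S|\leq3$, or $|S|=4$ and $\rk(\oA_S)\geq3$. If $\ophi$ is induced by a bijection, then so is $\varphi$.
\end{enumerate}
If $|P|=p$, then $g$ may be any group isomorphism inducing $\varphi$ on the $\cA$-sections of order $p$.
\end{prop}

\begin{proof}
If $|Q_I|=2$, then $\cA_{\Sigma_I}=\cA_{S_I}\otimes\Z Q_I$, and $I$ imposes no further condition in \eqref{criterion}. So only $I=(0,k]$ matters. If $|P|=2$ or this interval is not active, take $S$ trivial and any $g$ that maps $P_1$-cosets to $P_1'$-cosets. Otherwise $P'$ is cyclic by Lemma~\ref{shape}, and $\varphi_{Q_I}$ is induced by a group isomorphism $g$ by Lemma~\ref{rigid}. Put $S=S_I$ and apply Lemma~\ref{slice} to $\Sigma_I$. This gives (1), (2) and the last assertion.

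In (3), the case $\cB=\oA_S$ follows from (1). In the other cases let $f$ induce $\ophi$. On each coset $C$ of $H_0$, the map $f$ gives, up to translations, a bijection $f_C:S\to S'$ inducing $\ophi_S$. By Lemma~\ref{slice}(3), there is a group isomorphism $g_C:P\to P'$ such that $f_C\times g_C$ induces $\varphi_{\Sigma_I}$. Put $F(hx)=f(h)g_{hH_0}(x)$ for $h\in H$ and $x\in P$. If $P\cong C_4$, all the $g_C$ agree on $P_1$ and on $P/P_1$. Hence $F$ satisfies \eqref{criterion} for either type of $P$.
\end{proof}

In the next two statements $\cA$ is again arbitrary.

\begin{corl}\label{prescribed}
Let $|P|=p$, and let $|H|$ be $1$, $4$ or a prime. There is a group isomorphism $g:P\to P'$ inducing $\varphi$ on all $\cA$-sections of order $p$. For each such $g$, there is a bijection $f:H\to H'$ such that $f\times g$ induces $\varphi$.
\end{corl}

\begin{proof}
The existence of $g$ follows from Lemma~\ref{rigid}. By Lemma~\ref{dense} we may assume that $\cA$ is $p$-dense, keeping the same $g$. In Proposition~\ref{smallP}, either $S=H$, or $|S|\leq2$ and $\cB=\oA_S$. Since $H$ is separable, there is an $f$ inducing $\psi$ in the first case and $\ophi$ in the second.
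\end{proof}

\begin{prop}\label{smallH}
Let $|H|$ be $4$ or a prime. If $H\cong E_4$, assume that $3\nmid|\aut(P)|$ or $|P|=9$. Then $H\times P$ is separable.
\end{prop}

\begin{proof}
Let $\cA$ be $p$-dense. Put $\Delta=(a,b]$, where $a=\min\{j:H_j=H\}$ and $b=\max\{i:N_i=e\}$. If $a\geq b$, then $\Delta$ is empty and all statements about it are to be omitted. Otherwise $\Sigma_\Delta=H\times Q_\Delta$, and $\oA$ is the $S$-ring on the first factor. If an active interval $I$ lies in $\Delta$, then $\Sigma_I$ is a section of $\Sigma_\Delta$. If it does not, then $|S_I|\leq2$, so $\cA_{\Sigma_I}=\cA_{S_I}\otimes\cA_{Q_I}$, and $\varphi_{Q_I}$ is rigid by Lemma~\ref{shape}.

\emph{Step 1.} We choose $f$ inducing $\ophi$ and an extension $\psi$ of $\varphi_{Q_\Delta}$ such that $f\times g$ induces $\varphi$ on $\Sigma_\Delta$ whenever $g$ induces $\psi$ on $Q_\Delta$. If $\Delta$ is empty or $\cA_{\Sigma_\Delta}$ is the tensor product of its two factors, we take any $f$ inducing $\ophi$, and $\psi=\varphi_{Q_\Delta}$. Otherwise we apply Lemma~\ref{slice} with $H$ in the role of $Q$ and with a group isomorphism $f$ given by Lemma~\ref{rigid} or Lemma~\ref{four}(1). This fails only if $|H|=4$ and $\rk(\oA)=2$. By Lemma~\ref{four}(2), we then have $G=\Sigma_\Delta\cong E_4\times C_9$; this case is postponed to Step~4.

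\emph{Step 2.} Let $\cI$ be the set of admissible intervals $I$ for which $\varphi_{Q_I}$ is rigid. Let $\cJ$ be the set of intervals $I\subseteq\Delta$ for which $\psi_{Q_I}$ is rigid. By Lemma~\ref{rigid}, both sets are closed under taking subintervals, and every member of $\cI$ inside $\Delta$ belongs to $\cJ$. All intervals of length $1$ are in $\cI$. We choose group isomorphisms $g_I:Q_I\to Q_I'$, for $I\in\cI\cup\cJ$, that are compatible with passing to subintervals and induce $\varphi_{Q_I}$ for $I\in\cI$ and $\psi_{Q_I}$ for $I\in\cJ$.

To do so, start with an empty window of levels and enlarge it by one adjacent level at a time, first until it is $\Delta$ and then until it is $(0,k]$. At each step, the new members of $\cI\cup\cJ$ inside the window are subintervals of the longest new member $I$. Deleting the new level from $I$ leaves an old member or the empty set. Lift the isomorphism already chosen there to $Q_I$ by Lemma~\ref{rigid}, applied to $\psi$ while the window lies in $\Delta$ and to $\varphi$ afterwards. Then restrict $g_I$ to the subintervals of $I$.

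\emph{Step 3.} There is a bijection $g:P\to P'$ such that
$$g(x)g(y)^{-1}P_j'=g_I(xy^{-1}P_j)\quad\text{whenever } I=(j,i]\in\cI\cup\cJ\text{ and }xy^{-1}\in P_i.$$
Indeed, by induction on the number of levels there is such a bijection $\bar g:P/P_1\to P'/P_1'$ for the intervals inside $(1,k]$. Let $I=(0,i]$ be the longest member that starts at $0$. In each $P_i$-coset choose $x$, choose $x'\in\bar g(xP_1)$, and put $g(xu)=x'g_I(u)$ for $u\in P_i$. By compatibility, $g$ induces $\bar g$ and has the required property.

By Lemma~\ref{shape} for the group $Q_\Delta$, every interval that is active for $\psi$ belongs to $\cJ$. So $g$ induces $\psi$ on $Q_\Delta$. It also induces $\varphi$ on $Q_I$ for each active $I\not\subseteq\Delta$. Thus $f\times g$ satisfies \eqref{criterion}.

\emph{Step 4.} In the postponed case, some set $H^\#\times Z$ splits into three basic sets conjugate under $M$. Hence $Z\subseteq P\setminus P_1$, and one of these sets is
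$$X=\bigcup_{j=0}^2v_j\,(z^{4^j})^K,\qquad H^\#=\{v_0,v_1,v_2\},\quad K=\{1\}\text{ or }\{\pm1\},$$
where $K$ is the stabilizer of $X$ in $M$. By Lemmas~\ref{shape} and~\ref{four}(2), $G'\cong G$. By \eqref{commute}, $X^\varphi$ has the same form with the same $K$. So some group isomorphism $\gamma$ maps $X$ onto $X^\varphi$. It agrees with $\varphi$ on the conjugates of $X$, which cover $H^\#\times(P\setminus P_1)$, and on their projections to $P$. It also agrees with $\varphi$ on the projection of $X^{[3]}$, which is $\{z^3\}$ if $K=\{1\}$. If $K=\{\pm1\}$, then $P_1^\#$ is basic, since otherwise $Xz^3$ would be a conjugate of $X$ that is not stable under inversion. Finally, $\cA_{H\times P_1}$ is a tensor product by Lemma~\ref{four}(2). Hence $\gamma$ induces $\varphi$.
\end{proof}

\section{$S$-rings over $C_6\times C_6$}

In this section $\varphi$ is called \emph{linear} if it is induced by a group isomorphism.

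\begin{prop}\label{c6c6}
If $G\cong G'$ is isomorphic to a subgroup of $E_4\times E_9$, then $\varphi$ is linear.
\end{prop}

The proposition is clear for groups of order at most $4$. An $S$-ring over $E_9$ is either a tensor or wreath product of $S$-rings over $C_3$, or its nonidentity basic sets are unions of sets $\ell^\#$ with $|\ell|=3$ (see \cite[Lemma~6.2]{R1}). Since $\aut(E_9)$ induces the full symmetric group on the four subgroups $\ell$, the proposition holds for $E_9$. For the orders $6$ and $12$ it follows from Corollary~\ref{prescribed}, because every bijection of $E_4$ fixing $e$ is an automorphism. For the order $18$ it follows from Lemma~\ref{dense} and Proposition~\ref{smallP} with $|P|=2$.

So let $G=V\times W$ and $G'=V'\times W'$, where $V\cong V'\cong E_4$ and $W\cong W'\cong E_9$. By the above, $\varphi$ is linear on all proper sections, and therefore it is linear if $\cA$ is a nontrivial tensor product. Every subgroup of $G$ has a complement. Hence, if $\cA$ is a $U/L$-wreath product, group isomorphisms inducing $\varphi_U$ and $\varphi_{G/L}$ that agree on $U/L$ come from one group isomorphism of $G$, which induces $\varphi$. In particular,
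\begin{equation}\label{smallS}
\varphi\text{ is linear if }\cA\text{ is a proper }U/L\text{-wreath product with }|U/L|\leq2.
\end{equation}

Write $V^\#=\{v_1,v_2,v_3\}$ and $V_i=\langle v_i\rangle$. Subgroups of order $3$ are called \emph{lines}, cosets $Vw$ are called \emph{columns}, and $X_v=\{w\in W:vw\in X\}$. Let $U_V$ and $U_W$ be the largest $\cA$-subgroups contained in $V$ and in $W$. By Lemma~\ref{schur}, for every basic set $X$,
\begin{equation}\label{parity}
|X\cap Vw|\text{ is even if }w\notin U_W,\qquad 3\text{ divides }|X_v|\text{ if }v\notin U_V.
\end{equation}

\begin{lemm}\label{rows}
If $v\in V\setminus U_V$, then the nonempty sets $X_v$ form one of the following partitions of $W$, where $m$ is a line: $\{W\}$, $\{m,W\setminus m\}$, or the three cosets of $m$.
\end{lemm}

\begin{proof}
The partition is stable under inversion. By \eqref{parity}, the only other possibility is $\{m,T,T^{-1}\}$ with $T=X_v=\{w_1,w_2,w_3^{-1}\}$, where $\{w_1,w_2,w_3\}$ is a coset of $m$. In this case $X\neq X^{-1}$, and $m$ is not an $\cA$-subgroup by \eqref{const}.

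The functions $\eta_Y=\sum_{\chi\in Y}\chi$, where $Y$ is a basic set of $\widehat{\cA}$, span $\C\cA$. So for some $Y$ the function $\eta=\eta_Y-\eta_{Y^{-1}}$ takes a value $\lambda\neq0$ on $X$, and the value $-\lambda$ on $X^{-1}$. Let $\omega\in\widehat W$ have kernel $\langle w_1\rangle$, and put $y=\sum\theta(v)$, the sum being over all $\theta\in\widehat V$ with $\theta\omega\in Y$. Fourier inversion for the function $w\mapsto\eta_Y(vw)$ gives $|y|=\sqrt3\,|\lambda|/9$. Neither $V$ nor $V\langle w_1\rangle$ is an $\cA$-subgroup, in view of the form of the partition. So $y$ is even by \eqref{parity} for $\widehat{\cA}$, and therefore $|\lambda|^2\geq108$. As $Y\neq Y^{-1}$, we have $|Y|\leq16$. Parseval's identity gives $2|X|\cdot108\leq36\cdot2|Y|$, and hence $|X|\leq5$.

If $U_W=W$, then $X=vT$ by \eqref{const}. So $X^{[2]}=T^{-1}$ and $m$ are $\cA$-sets, a contradiction. Otherwise \eqref{parity} shows that $X$ meets its three columns in $2$, $2$ and $1$ points. Then $X^{[2]}=\{c\}$ with $c\neq e$, and $Tc$ is a class of the partition. The products of the elements of $Tc$, $T$, $T^{-1}$ and $m$ are $w_3$, $w_3$, $w_3^{-1}$ and $e$. Hence $Tc=T$, which is impossible because $T$ is not a coset.
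\end{proof}

\begin{proof}[Proof of Proposition~\ref{c6c6}]
\emph{Case 1: there are complementary $\cA$-subgroups of orders $12$ and $3$.} Then $\varphi$ is linear by Lemma~\ref{slice}(b).

\emph{Case 2: $V$ and $W$ are $\cA$-subgroups.} If $\rk(\cA_V)\geq3$, use Lemma~\ref{slice}(b) again. Let $\rk(\cA_V)=2$, and suppose that $V^\#\times Z$ is not basic for some basic set $Z\subseteq W$. Then it contains a basic set $X$ meeting each column in at most one point. By \eqref{const}, $|Z|=3|X_{v_1}|$, so $|Z|\in\{3,6\}$. Thus the complement of $Z\cup Z^{-1}$ in $W$ is a line $\ell$. It is an $\cA$-subgroup, and $Z$ is $W\setminus\ell$ or a coset of $\ell$. The same divisibility argument shows that $\cA$ is a tensor product on $V\times\ell$ and on $V\times W/\ell$.

Fix cosets $C\subseteq Z$ of $\ell$ and $C'\subseteq Z^\varphi$ of $\ell'$. Then $X\cap V^\#C$ is the graph of a bijection $V^\#\to C$. The rest of $V^\#C$ either lies in one basic set, or is divided between two basic sets into the two other $\ell$-translates of this graph. For each isomorphism $f:V\to V'$ there is a unique isomorphism $g:W\to W'$ such that $f\times g$ maps $X\cap V^\#C$ onto $X^\varphi\cap V'^\#C'$. Changing $f$ by a transposition inverts $g$ on $\ell$ and interchanges the images of the two translates.

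If $\cA_\ell=\Z\ell$, choose $f$ so that $g$ induces $\varphi_\ell$. The translates of $X$ by $\ell$ are then mapped correctly. If $\ell^\#$ is basic, choose $f$ so that the two translates of the graph are mapped correctly. In both situations $f\times g$ agrees with $\varphi$ on $V\ell$ and on $VC$. By inversion it agrees with $\varphi$ on $VC^{-1}$, so $\varphi$ is linear.

\smallskip
In the remaining cases we may assume, by duality, that $W$ is not an $\cA$-subgroup. Let $\theta_i$ be the character of $V$ with kernel $V_i$, and put
$$W_i=\Bigl\{w\in W:\ \sum_{v\in V,\ vw\in X}\theta_i(v)\neq0\ \text{ for some basic set }X\Bigr\}.$$
This is the union of the supports of the Fourier transforms of the sets $Y_{\theta_i}\subseteq\widehat W$, where $Y$ is a basic set of $\widehat{\cA}$. If $V_iW$ is an $\cA$-subgroup, then $W_i=W$. Otherwise Lemma~\ref{rows} for $\widehat{\cA}$ shows that $W_i$ is trivial or a line. Clearly $U_W\leq W_i$. By \eqref{parity}, for $w\notin U_W$ the column $Vw$ either lies in one basic set or is split into the two cosets of some $V_i$. The latter happens exactly when $w\in W_i$. In particular, $W_i\cap W_j=U_W$ for $i\neq j$.

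\emph{Case 3: $U_W=e$, and at most one $W_i$ is nontrivial.} Let $W_2=W_3=e$. Then $X\setminus V$ is $V_1$-invariant for every basic set $X$. Let $L$ be the smallest $\cA$-subgroup containing $V_1$, and let $X_i$ be the basic set containing $v_i$. The basic sets disjoint from $V$ are $L$-invariant. If $V$ is an $\cA$-subgroup, \eqref{smallS} applies to $V/L$. Assume that it is not.

If $X_2=X_3$, then $X_1\cup\{e\}$ is $V_1$-invariant and hence equals $L$. So $\cA$ has rank $2$ or is a proper $L/L$-wreath product.

If $X_2\neq X_3$, then $|(X_2)_{v_2}|=|(X_2)_{v_3}|+1$. By \eqref{parity} we may assume $U_V=V_2$, so that $X_2=\{v_2\}$ and $X_3=X_1v_2$. If $X_1=X_3$, then $L=X_1\cup V_2$, and $\cA$ is the $V_2/V_2$-wreath product. If $X_1\neq X_3$, then $L=X_1\cup\{e\}$, and $\cA$ is the $LV_2/L$-wreath product with $\cA_{LV_2}=\cA_L\otimes\Z V_2$. In every case either \eqref{smallS} applies, or $\cA$ has rank $2$, or $\cA$ is a nontrivial tensor product.

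\emph{Case 4: $U_W=e$, and the set $I=\{i:W_i\neq e\}$ has at least two elements.} Number the lines $\ell_1,\dots,\ell_4$ so that $W_i=\ell_i$ for $i\in I$. If $\cA'$ falls under Case~3, then $\varphi^{-1}$ is linear. So we may assume that $\cA'$ also falls under Case~4. There are three possibilities for $U_V$.

(i) Let $U_V=V$. Call a basic set $Z\neq\{e\}$ of $\cA_{G/V}$ \emph{split} if $V\times Z$ is not basic. The split sets partition $\bigcup_{i\in I}\ell_i^\#$. For a split $Z$ put $X_Z=\bigcup_{i\in I}V_i(Z\cap\ell_i)$. Let $\xi$ be the difference of the sums of the two basic sets in $V\times Z^{-1}$. As a function, $\xi=\sum_{i\in I}\theta_i\otimes f_i$, where $f_i$ is $\pm1$ on $Z^{-1}\cap\ell_i$ and zero elsewhere. So $\xi^2=4\sum_{i\in I}\theta_i\otimes f_i^2$, and outside $e$ the element $f_i^2$ coincides with $\un{Z\cap\ell_i}$. Hence $X_Z$ is the set of points outside $V$ at which $\xi^2$ is positive. It follows that $X_Z$ is basic and $(X_Z)^\varphi=X_{Z^\varphi}$.

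Let $g:W\to W'$ be a group isomorphism inducing $\varphi_{G/V}$. Define the isomorphism $f:V\to V'$ by $f(V_i)=V_j'$ whenever $i\in I$ and $g(\ell_i)=\ell_j'$. Then $f\times g$ agrees with $\varphi$ on the sets $V\times Z$ and $X_Z$, and so on all basic sets outside $V$. It therefore agrees with $\varphi$ on the $\cA$-sets
$$V^\#\cap X_ZX_Z^{-1}=\{v_i:Z\cap\ell_i\neq\varnothing\}.$$
If $\{v_i\}$ is basic, then $X_Zv_i$ equals $X_Z$ or is disjoint from it, so $Z\subseteq\ell_i$ or $Z\cap\ell_i=\varnothing$. Since $|I|\geq2$, the displayed sets separate the basic sets in $V^\#$. Thus $f\times g$ induces $\varphi$.

(ii) Let $|U_V|=2$, say $U_V=V_1$ and $2\in I$. Let $X$ be the basic set containing $V_2w$, where $w\in\ell_2^\#$. Then $X\cap Xv_1=\varnothing$, so $X\subseteq V(\ell_2\cup\ell_3)$, and $X\subseteq V\ell_2$ if $3\notin I$. By Lemma~\ref{rows}, $X_{v_2}=\ell_2$, and so $X\supseteq(V_2\ell_2)^\#$. If $3\in I$, there is in the same way a basic set $Y\supseteq(V_3\ell_3)^\#$. Then $Yv_1=X$ and $\ell_3\subseteq X_{v_2}$, which is false. So $3\notin I$ and $X=(V_2\ell_2)^\#$. The only basic sets that are not $V_1$-invariant are $\{e\}$, $\{v_1\}$, $X$ and $Xv_1$. Take a group isomorphism inducing $\varphi_{G/V_1}$ and lift it so that $V_2W$ goes onto $\langle X^\varphi\rangle W'$. This lift induces $\varphi$.

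(iii) Let $U_V=e$ and $1,2\in I$. For any basic set $X$, the sets $X_{v_1}$ and $X_{v_2}$ agree on $\ell_3^\#\cup\ell_4^\#$ and are disjoint on $\ell_1^\#\cup\ell_2^\#$. Suppose that $X\neq X^{-1}$. By Lemma~\ref{rows}, each nonempty $X_{v_i}$ is a coset of a line and does not contain $e$. Such a coset meets $\ell_1^\#\cup\ell_2^\#$, and it is determined by its nonempty intersection with $\ell_3^\#\cup\ell_4^\#$. Hence $X_{v_1}=X_{v_2}=\varnothing$. But then $X\subseteq V_3\ell_3^\#$ and $\varnothing\neq X_{v_3}\subseteq\ell_3^\#$, which is impossible. So all basic sets are stable under inversion.

Let $x_i$, $y_i$ and $c$ be the basic sets containing $V_i\ell_i^\#$, $(V\setminus V_i)\ell_i^\#$ and $V\ell_4^\#$. Then $x_i\neq y_i$ exactly for $i\in I$. The basic sets met by the cosets $v_1W$, $v_2W$, $v_3W$ along the four lines are
$$(x_1,y_2,y_3,c),\qquad(y_1,x_2,y_3,c),\qquad(y_1,y_2,x_3,c).$$
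By Lemma~\ref{rows}, three entries of the $i$th quadruple are equal, and $v_i$ lies in the remaining entry.

If $y_1=y_2=c$, then $y_3=c$ and $v_i\in x_i$. So the nonidentity basic sets are certain unions of the sets $(V_i\ell_i)^\#$, $i\in I$, together with the set of all remaining elements. Their sizes are $(5,5,25)$, $(10,25)$, $(5,5,5,20)$, $(5,10,20)$ or $(15,20)$.

Otherwise we may assume $y_1=d\neq c$. The last two quadruples give $x_2=y_3$ and $y_2=x_3$ with $\{y_2,y_3\}=\{c,d\}$, and the first one gives $x_1=c$. After renumbering, $y_1=y_2=x_3=d$ and $x_1=x_2=y_3=c$, with $v_1,v_2\in d$ and $v_3\in c$. The sizes are $(14,21)$.

The group $\aut(G)$ permutes the subgroups $V_i$ and the lines arbitrarily and independently. So in each of the six cases the sizes determine $\cA$ up to a group isomorphism, and every size-preserving bijection of the basic sets is linear.

\emph{Case 5: $U_W=\ell$ is a line.} If there is no $\cA$-subgroup of index $3$, then $V$ is not an $\cA$-subgroup either, and $\widehat{\cA}$ falls under Case~3 or Case~4. So, by Case~1, we may assume that $R=V\ell$ is an $\cA$-subgroup. At most one $W_i$ differs from $\ell$; let $W_2=W_3=\ell$. Then $\cA$ is the $R/L$-wreath product, where $L\leq R$ is the smallest $\cA$-subgroup containing $V_1$. If $\ell\leq L$, apply \eqref{smallS}. Otherwise $L\leq V$. A group isomorphism inducing $\varphi_{G/L}$ gives an isomorphism $g:\ell\to\ell'$ inducing $\varphi_\ell$. By Corollary~\ref{prescribed}, $\varphi_R$ is induced by a group isomorphism $f\times g$. The two isomorphisms agree on $R/L$ because $|V/L|\leq2$. So $\varphi$ is linear.
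\end{proof}

\section{Nonseparable groups}

Let $s$ be a prime. An \emph{$s$-triple} $(\cB,\kappa,\psi)$ over a group $W$ consists of an $S$-ring $\cB$ over $W$ and two algebraic automorphisms of $\cB$. We require that $\kappa$ have order $s$, and that $\psi\notin\langle\kappa\rangle$ normalize $\langle\kappa\rangle$ and preserve each of its orbits on basic sets. Let $\cB^\kappa$ be the $S$-ring of $\kappa$-invariant elements of $\cB$.

For an automorphism $\tau$ of order $s$ of a group $T$, let $\cB(\kappa,\tau)$ be the $S$-ring over $W\times T$ with basic sets $\bigcup_jX^{\kappa^j}\times\{t^{\tau^j}\}$, where $X$ is a basic set of $\cB$ and $t\in T$. The map $\psi\otimes\id$ gives an algebraic isomorphism from $\cB(\kappa,\tau)$ onto $\cB(\psi^{-1}\kappa\psi,\tau)$.

\begin{lemm}\label{link}
Let $F$ be a bijection with $F(e)=e$. If $F$ induces $\psi\otimes\id$ on $\cB(\kappa,\tau)$, then its restriction to $W$ induces an element of $\psi\langle\kappa\rangle$ on $\cB$. If $F$ induces the identity, then this restriction induces an element of $\langle\kappa\rangle$.
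\end{lemm}

\begin{proof}
Since $F$ permutes the cosets of $W$ and those of $T$, we have $F=f\times g$. Choose $t\in T$ not fixed by $\tau$. Then $g(t)=t^{\tau^j}$ for some $j$. Put $\kappa_1=\psi^{-1}\kappa\psi$. If $xy^{-1}\in X$, then applying $F$ to the pair $(xt,y)$ gives $f(x)f(y)^{-1}\in X^{\psi\kappa_1^j}$. The second assertion is proved in the same way.
\end{proof}

Call $T$ \emph{$s$-twistable} if it has subgroups $L\leq T_1$ and automorphisms $\tau_1$ of $T_1$ and $\tau_2$ of $T/L$, both of order $s$, that preserve the section $T_1/L$ and act on it trivially.

\begin{lemm}\label{twist}
If $W$ has an $s$-triple and $T$ is $s$-twistable, then $W\times T$ is not separable.
\end{lemm}

\begin{proof}
The $S$-rings $\cB(\kappa,\tau_1)$ over $W\times T_1$ and $\cB(\kappa,\tau_2)$ over $W\times T/L$ both induce $\cB^\kappa\otimes\Z(T_1/L)$ on $W\times T_1/L$. There $\psi\otimes\id$ acts trivially. So $\psi\otimes\id$ on the first $S$-ring and the identity on the second combine into an algebraic isomorphism of their generalized wreath product. Suppose that it is induced by $F$ with $F(e)=e$. By Lemma~\ref{link}, the restriction of $F$ to $W$ induces both an element of $\psi\langle\kappa\rangle$ and an element of $\langle\kappa\rangle$. This is a contradiction.
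\end{proof}

Let $\mathcal T$ be the class of groups whose order is $8$, or four times an odd prime, or a product of two odd primes (possibly equal). The first assertion below is essentially \cite[Proposition~3.1]{R5}.

\begin{corl}\label{forbidden}
The group $W\times T$ is not separable if $W,T\in\mathcal T$. The groups $E_4\times C_{27}$, $E_4\times C_{p^2}$ and $E_4\times C_{pq}$, where $p\equiv q\equiv1\pmod3$ are primes, are not separable.
\end{corl}

\begin{proof}
Every $T\in\mathcal T$ is $2$-twistable. If $|T|=8$, take $|L|=2$ and $|T_1|=4$. Otherwise take $L=T_1$ of order $4$ or of odd prime order. Every $T\in\mathcal T$ also has a $2$-triple: let $\cB=\Z T_1\wr_{T_1/L}\Z(T/L)$, let $\kappa$ be given by $(\tau_1,\tau_2)$, and let $\psi$ be given by $(\tau_1,\id)$.

The group $E_4$ has a $3$-triple with $\cB=\Z E_4$, $\kappa$ an automorphism of order $3$, and $\psi$ an automorphism of order $2$. The groups $C_{p^2}$ and $C_{pq}$ are $3$-twistable with $L=T_1$ of order $p$. The group $C_{27}$ is $3$-twistable with $|L|=3$, $|T_1|=9$, and both $\tau_i$ given by $x\mapsto x^4$.
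\end{proof}

The groups in the next lemma were shown to be non-Schur in \cite{R6}, also by means of a generalized wreath product.

\begin{lemm}\label{c2c8}
The group $C_2\times C_8\times C_p$ is not separable for any odd prime $p$.
\end{lemm}

\begin{proof}
Let $H=\langle a\rangle\times\langle b\rangle$ with $|a|=8$ and $|b|=2$, and let $N=\langle a^4\rangle$. Put
$$\cA_2=\cyc(\{\pm1\},\langle a\rangle)\wr_{\langle a\rangle/N}\cyc(\{\pm1\},H/N).$$
Over $W=\langle ab\rangle$ let $\cB$ have the basic sets $\{e\}$, $\{a^4\}$, $\{a^2\}$, $\{a^6\}$, $abN$, $a^3bN$. Let $\kappa$ be the inversion, and let $\psi$ interchange $\{a^2\}$ and $\{a^6\}$ and fix the other basic sets. As $\cB=\Z C_4\wr_{C_2}\Z C_4$, this is a $2$-triple, and $\cB^\kappa=(\cA_2)_W$.

Let $\tau$ be the inversion of $P=C_p$. Over $H\times P$ form the $WP/P$-wreath product of $\cB(\kappa,\tau)$ and $\cA_2$. Combine $\psi\otimes\id$ with the identity of $\cA_2$, and suppose that the resulting algebraic automorphism is induced by $F$ with $F(e)=e$. Modulo $P$, the map $F$ is an automorphism $f$ of $\cA_2$. By Lemma~\ref{link}, $f$ induces $\psi$ or $\psi\kappa$ on $\cB$, so it moves exactly one of the sets $\{a^2\}$ and $abN$.

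On the other hand, $f$ preserves the $8$-cycle given by the basic set $\{a,a^{-1}\}$. So $f(a)=a^\epsilon$ and $f(a^2)=a^{2\epsilon}$ with $\epsilon=\pm1$. Since $bN$ is a basic set of $\cA_2$, we also have $f(abN)=a^\epsilon bN$. Thus $f$ moves both sets or neither, a contradiction.
\end{proof}

\section{Proof of Theorem~$1$}

\emph{Necessity.} Let $G=G_2\times O$ be separable, where $G_2$ is a $2$-group and $|O|$ is odd. The Sylow subgroups of $G$ are listed in Lemma~\ref{pgroups}. By Corollary~\ref{forbidden}, $G$ contains no direct product of two groups from $\mathcal T$. Write $O$ as a product of cyclic groups of prime power order. Then there is at most one factor, or there are two factors and one of them has prime order, or there are three factors of prime order. So $O$ is a subgroup of $C_{pq^k}$, $C_{pqr}$, $C_3\times C_{3^k}$ or $E_9\times C_p$. If $|G_2|\leq2$, then $G$ is on the list.

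Let $|G_2|=4$. Since $G_2\times C_p\in\mathcal T$, the group $O$ contains no subgroup $C_p\times T$ with $T\in\mathcal T$. So $O$ is a subgroup of $C_{q^k}$, $C_{pq}$ or $E_9$. For $G_2\cong E_4$, the second part of Corollary~\ref{forbidden} leaves only the groups in (3), the group $E_9\times E_4$, and the subgroups $E_4\times C_p$ of $E_8\times C_p$.

Let $|G_2|\geq8$. Then $O$ is trivial or has prime order. By Lemmas~\ref{pgroups} and~\ref{c2c8}, $G$ is on the list.

\emph{Sufficiency.} It is enough to consider the listed groups themselves. The group $C_2\times C_{2^k}$ is separable by Lemma~\ref{pgroups}. Proposition~\ref{smallH} shows that $C_{pq^k}$, $C_{2^kp}$, $C_{4q^k}$, $E_4\times C_9$, and $E_4\times C_{q^k}$ with $q\equiv2\pmod3$ are separable. By Corollary~\ref{prescribed}, so is $E_4\times C_r$ for every odd prime $r$.

Next we apply Lemma~\ref{dense} and Proposition~\ref{smallP} to $H\times P$ in the following cases, where $p,q,r$ are distinct odd primes:
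\begin{enumerate}
\item[(a)] $H=E_9$, and $P=C_4$ or $P=C_p$ with $p\geq5$;
\item[(b)] $|H|=8$ and $P=C_p$;
\item[(c)] $H=C_{qr}$, and $P=C_4$ or $P=C_p$;
\item[(d)] $H=E_4\times C_r$ and $P=C_q$ with $q\not\equiv1\pmod3$.
\end{enumerate}
In each case $H$ is separable. If $S=H$, take $f$ inducing $\psi$. So we may assume that $S\neq H$ and that none of the conditions in Proposition~\ref{smallP}(3) holds. This settles (a). In the other cases we must find $f$ that induces $\ophi$ and induces $\psi$ on $S$.

In case (b) we have $|S|=4$ and $\rk(\oA_S)=2$. Suppose that $S$ is a subgroup of $H$. For a basic set $X\subseteq H\setminus S$, counting $\un{X}\,\un{X^{-1}}$ shows that $3$ divides $|X|(|X|-1)$. So either $H\setminus S$ is basic, or it contains a basic set $\{x\}$, and then $x^2=e$. Hence $\oA$ is the wreath or tensor product of $\oA_S$ and $\Z C_2$. By duality the same holds, with the factors in the opposite order, when $S$ is a quotient of $H$. The $S$-ring $\oA'$ has the same form. In such products every bijection $S\to S'$ can be used on all cosets of $S$ to obtain a bijection inducing $\ophi$. Take one that induces $\psi$.

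In case (d), the possibility $|S|=4$, $\rk(\oA_S)=2$, $\cB\neq\oA_S$ is excluded by Proposition~\ref{smallP}(2). So in cases (c) and (d) we may assume that $|S|=r$ or $|S|=2r$. Let $R$ be the Sylow $r$-subgroup of $H$. By Corollary~\ref{prescribed} for $\psi$, there is an isomorphism $g_0:R\to R'$ such that $\psi$ is induced by the product of $g_0$ with any bijection between the factors of order at most $2$. If $\oA$ has a section of order $r$, then so does $\oA_S$, and $g_0$ induces $\ophi$ on these sections. By Corollary~\ref{prescribed} for $\ophi$, some bijection $f=f_0\times g_0$ induces $\ophi$. It induces $\psi$ on $S$, as required.

For $|P|=2$, Proposition~\ref{smallP}(2) gives $\cB=\oA_S$. So $C_2\times H$ is separable for every separable group $H$ of odd order. Together with Lemma~\ref{pgroups} and the cases above, this covers $C_{2pq^k}$, $C_{2pqr}$, $C_6\times C_{3^k}$ and $E_9\times C_{2p}$.

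Finally, let $G=E_9\times E_4$. If $G'\cong G$, apply Proposition~\ref{c6c6}. Otherwise $G'$ is $C_{36}$, $E_4\times C_9$ or $E_9\times C_4$. These groups have been shown to be separable, so $\varphi^{-1}$ is induced by a bijection, and hence so is $\varphi$. \qed

\section{Separability and the isomorphism problem for Cayley graphs}

Theorem~2 follows by the reduction in \cite[Proposition~8.1]{R1}, which we recall. Let $\Gamma$ and $\Gamma'$ be Cayley graphs over abelian groups $G$ and $G'$ of the same order, with connection sets $X$ and $X'$. In polynomial time, the Weisfeiler--Leman algorithm \cite{WL} constructs the smallest $S$-rings containing $\un{X}$ and $\un{X'}$, with canonically ordered basic sets. If the graphs are isomorphic, then the order-preserving bijection of the basic sets is an algebraic isomorphism taking $X$ to $X'$. This condition can be checked in polynomial time. Conversely, if the condition holds and $G$ is separable, then the algebraic isomorphism is induced by a bijection $G\to G'$, and this bijection is an isomorphism from $\Gamma$ to $\Gamma'$. Theorem~1 completes the proof.

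\end{document}
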